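\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\A{{\mathcal A}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\h{{\mathfrak h}}
\def\p{\partial}
\def\ii{\sqrt{-1}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[A Classification Theorem for Frobenius Manifolds]
{A Classification Theorem for Frobenius Manifolds of Dimension One and Orbifold Projective Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We classify the Frobenius manifolds of dimension one with weights in $(0,1)$ whose potential is a non-constant power series in an exponential coordinate. Up to rescaling, they are exactly the foldings of the quantum cohomology of orbifold projective lines. Neither semisimplicity nor any initial condition is assumed.
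\end{abstract}
\maketitle

\section{Introduction}

Let $A=(a_1,\dots,a_r)$ be a multiplet of integers $a_i\ge2$, where $r\ge0$, and let $\PP^1_A$ be a projective line with orbifold points of these orders. Its orbifold Euler number is $\chi_A:=2-\sum_i(1-1/a_i)$. The Gromov--Witten theory of Abramovich--Graber--Vistoli \cite{agv} and Chen--Ruan \cite{cr} attaches to $\PP^1_A$ a formal Frobenius manifold of (conformal) dimension one. We write $\F_A$ for its potential. The flat coordinates are $t_0$ for the unit, $\tau$ for the point class, and $t_{i,j}$, $1\le j<a_i$, for the twisted sectors.

Ishibashi--Shiraishi--Takahashi \cite[Theorem 3.1]{ist} for $r\le3$, and Shiraishi \cite{sh} for larger $r$, proved that $\F_A$ is the only solution of the WDVV equations with the following properties.
\begin{enumerate}
\item[(i)] The unit is $\p/\p t_0$, and the Euler vector field gives $t_0$, $t_{i,j}$, $e^\tau$ the weights $1$, $1-j/a_i$, $\chi_A$.
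\item[(ii)] The metric is the orbifold Poincar\'e pairing.
\item[(iii)] At $t_0=0$ the potential is a power series of weight $2$ in the $t_{i,j}$ and $e^\tau$.
\item[(iv)] At $t_0=e^\tau=0$ it is a sum of $r$ functions, the $i$-th depending only on $t_{i,1},\dots,t_{i,a_i-1}$.
\item[(v)] The algebra at $t_0=t_{i,j}=e^\tau=0$ is the orbifold cohomology ring of $\PP^1_A$.
\item[(vi)] The coefficient of $t_{1,1}\cdots t_{r,1}e^\tau$ is $1$.
\end{enumerate}
For many $A$ they also deduce (iv) from the other five conditions.

In this paper we drop (iv), (v) and (vi), and we do not prescribe the rank, the weights or the metric either. Thus we consider all solutions of the WDVV equations of the form
\begin{equation}\label{eq:F}
\F=\frac12t_0^2\tau+\frac12t_0\,\eta(t,t)+\sum_{k\ge0}F_k(t)e^{k\tau},\qquad t=(t_1,\dots,t_\ell),
\end{equation}
where the $t_j$ have arbitrary weights in $(0,1)$, $e^\tau$ has an arbitrary weight $\chi$, and the sum has weight $2$. We call them \emph{admissible potentials}.

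Two operations produce admissible potentials from the $\F_A$. Given positive integers $N=(n_1,\dots,n_r)$, take a line with $n_i$ orbifold points of order $a_i$ for each $i$, and set the coordinates attached to these $n_i$ points equal. This gives the \emph{folding} $\F_{A,N}$. Given a positive integer $m$, one has the \emph{rescaling} $\F^{[m]}:=m^{-1}\F(t_0,t,m\tau)$. Our main theorem says that there is nothing else.

\begin{thm*}[Theorem~\ref{first}]
Let $\F$ be an admissible potential with $F_m\ne0$ for some $m\ge1$, and take the least such $m$. Up to a linear change of $t$ and a shift of $\tau$, it equals $\F_{A,N}^{[m]}$. The pairs $(a_i,n_i)$ are unique up to order.
\end{thm*}

In particular the weights are forced to be those of an orbifold projective line. Both the range of weights and the hypothesis $F_m\neq0$ are needed (Remark~\ref{rem:sharp}). In the setting of \cite{ist,sh} we obtain the following.

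\begin{thm*}[Theorem~\ref{second}]
For every $A$, the conditions {\rm(i)--(iii)} and $F_1\ne0$ determine the Frobenius manifold of $\PP^1_A$ up to isomorphism.
\end{thm*}

Theorem~\ref{second} also lists the solutions with $F_1=0$ that involve $e^\tau$. There are none if $\chi_A>0$, only rescalings if $\chi_A=0$, and infinitely many proper foldings if $\chi_A<0$. Finally, genus one excludes the proper foldings. This characterizes orbifold projective lines without reference to any multiplet.

\begin{thm*}[Theorem~\ref{third}]
An admissible potential involving $e^\tau$ has a genus one potential if and only if it is equivalent to a rescaling of some $\F_A$.
\end{thm*}

Let us describe the related work. Milanov--Tseng \cite{mt} and Rossi \cite{r} identified $\F_A$ with Landau--Ginzburg potentials when $\chi_A>0$, and Ke \cite{k} proved that every $\F_A$ is generically semisimple. Dubrovin--Zhang \cite{dz1} constructed admissible potentials with $\chi>0$ from extended affine Weyl groups, and noted that these exhaust such solutions in rank at most three. The model for our theorem is Hertling's classification of semisimple polynomial Frobenius manifolds with positive weights by Coxeter groups \cite[Theorem 5.25]{h}. Here the potential is in general an infinite formal series, and semisimplicity is not assumed.

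Our proof studies the polynomial $F_0$. The first quantum correction provides a unit for the product defined by $F_0$, and forces this product to be semisimple. We then consider the flat sections of its intersection form, following Dubrovin \cite{d}. Their monodromy is finite by a theorem of Michel \cite{m}. We integrate them to a group action, which identifies the space of the variables $t$ with the orbit space of an affine Weyl group, graded by a coweight. Such gradings go back to \cite{dz1}, and Jiang--Liu--Tian--Zhang \cite{jltz} use them in the opposite direction, to construct Frobenius structures with non-flat unit. The bound on the weights leaves only factors of type $A$, one for each orbifold point.

\section{Preliminary}

We refer to \cite{d} and \cite[Section 2]{ist} for Frobenius manifolds, and work directly with potentials.

A \emph{weighted space} is a complex vector space $V$ with linear coordinates $t_1,\dots,t_\ell$ of real weights $d_1,\dots,d_\ell\in(0,1)$, together with a non-degenerate symmetric bilinear form $\eta$ such that $\eta(\p_j,\p_k)=0$ unless $d_j+d_k=1$. Here $\p_j:=\p/\p t_j$. Define $D\in\operatorname{End}V$ by $D\p_j=d_j\p_j$. The adjoint of $D$ is $1-D$. We write $\nabla$ for the gradient with respect to $\eta$. Since the weights are positive, every homogeneous power series on $V$ is a polynomial.

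\begin{defn}
An \emph{admissible potential} on a weighted space $V$ is a series \eqref{eq:F} which satisfies the WDVV equations with unit $\p_0:=\p/\p t_0$, and in which $F_k$ is homogeneous of weight $2-k\chi$ for some $\chi\in\CC$. We put $q:=e^\tau$ and $\Phi(t,q):=\sum_kF_kq^k$. The \emph{order} of $\F$ is the least $m\ge1$ with $F_m\ne0$, and is $\infty$ if there is none. Two admissible potentials are \emph{equivalent} if $\Phi(t,q)=\Phi'(gt,cq)$ for a weight-preserving linear isometry $g$ and some $c\in\CC^*$.
\end{defn}

An admissible potential defines a formal Frobenius manifold of rank $\ell+2$ and dimension one, with product $\circ$ and Euler vector field $t_0\p_0+\sum_jd_jt_j\p_j+\chi\p_\tau$. Equivalent potentials of finite order define isomorphic Frobenius manifolds.

For a line with a single orbifold point of order $a$, denote $V$, $\eta$, $F_0$, $F_1$ by $V_a$, $\eta_a$, $G_a$, $f_a$. The coordinate $t_j$ of $V_a$, $1\le j<a$, has weight $1-j/a$, and $\eta_a(\p_j,\p_{a-j})=1/a$.

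\begin{prop}[\cite{ist,sh}]\label{prop:gw}
The potential $\F_A$ is admissible on $\bigoplus_i(V_{a_i},\eta_{a_i})$, with $\chi=\chi_A$ and $F_0=\sum_iG_{a_i}$. The monomial $\prod_it_{i,1}$ has coefficient $1$ in $F_1$. Moreover, $\F_A$ is invariant under permutations of summands with equal $a_i$.
\end{prop}

The formula for $F_0$ expresses that degree zero invariants with twisted insertions are local at the orbifold points. The last assertion follows from the uniqueness theorems quoted above, or from deformation invariance.

Since $f_a$ has weight $1-1/a$, it is the sum of $t_1$ and a polynomial in the other variables. In particular $f_a$ is irreducible. Note also that the weights of $\bigoplus_iV_{a_i}$ determine $A$ up to order: the least weight is $1/\max_ia_i$, and one continues by induction.

Let $A^N$ be the multiplet in which $a_i$ is repeated $n_i$ times. By definition, $\F_{A,N}$ is the restriction of $\F_{A^N}$ to the subspace fixed by the product of the symmetric groups $S_{n_i}$. The metric is non-degenerate on this subspace, and at a fixed point the product of two fixed vectors is fixed. Hence $\F_{A,N}$ is admissible, with
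\begin{equation}\label{eq:fold}
\eta=\bigoplus_in_i\eta_{a_i},\qquad F_0=\sum_in_iG_{a_i},\qquad
\chi=2-\sum_in_i\Bigl(1-\frac1{a_i}\Bigr).
\end{equation}
This is the usual folding construction; see \cite{z,st1}. The rescaling $\F^{[m]}$ is admissible too. It divides $\eta$, $F_0$ and $\chi$ by $m$, and multiplies the order by $m$.

The braid group acts on $\ell$-tuples of elements of a group by the \emph{Hurwitz moves}, which replace two adjacent entries $(x,y)$ by $(y,y^{-1}xy)$. We shall use the following result.

\begin{prop}[Michel \cite{m}]\label{prop:michel}
Let $r_1,\dots,r_\ell\in GL(\RR^\ell)$ be reflections having a symmetric invertible Cartan matrix. If the Hurwitz orbit of $(r_1,\dots,r_\ell)$ is finite, then the $r_i$ generate a finite group.
\end{prop}

\section{A Classification Theorem}

\begin{thm}\label{first}
Every admissible potential of finite order $m$ is equivalent to $\F_{A,N}^{[m]}$ for some $A=(a_1,\dots,a_r)$ and $N=(n_1,\dots,n_r)$ with $r\ge0$, $a_i\ge2$ and $n_i\ge1$. The pairs $(a_i,n_i)$ are unique up to order. Conversely, each $\F_{A,N}^{[m]}$ is admissible of order $m$.
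\end{thm}

\begin{rem}\label{rem:sharp}
In infinite order there are continuous moduli. Indeed, let all weights be $1/2$, and write $V=V'\oplus V''$ with both summands isotropic. Any quartic form $\Phi=F_0$ on $V'$ gives an admissible potential.

If the weights $0$ and $1$ are allowed, direct sums appear. For example,
\[
\tfrac12t_0^2\tau+t_0t_1t_2+\tfrac12t_1^2t_2+e^{-t_2}e^\tau,\qquad(d_1,d_2,\chi)=(1,0,2),
\]
is the sum of the potential of $\PP^1$ in the variables $(t_0,\tau-t_2)$ and the cubic $\frac12(t_0+t_1)^2t_2$. It is nowhere semisimple.
\end{rem}

If $\ell=0$, the $F_k$ are constants and homogeneity allows only one of them to be non-zero. This is the case $r=0$. For the rest of this section we assume $\ell\ge1$.

\subsection{The classical product is semisimple}

A polynomial $G$ on $V$ defines at each point $t$ a commutative product $*$ on $V$ by $\eta(\p_j*\p_k,\p_l)=\p_j\p_k\p_lG$. The operators $C_j:=\p_j*$ are self-adjoint, and $\p_kC_j=\p_jC_k$. For an admissible potential we take $G:=F_0$.

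\begin{lem}\label{lem:wdvv}
The product $*$ is associative. For $k\ge1$, the operator
\begin{equation}\label{eq:rec}
X\longmapsto\nabla F_k*X+kF_kX
\end{equation}
is determined by $\eta$ and $F_1,\dots,F_{k-1}$, and it vanishes if $F_1=\dots=F_{k-1}=0$. In particular, if $\F$ has order $m$, then $*$ has a unit $\epsilon$ wherever $F_m\ne0$, and
\begin{equation}\label{eq:unit}
\eta(\epsilon,\cdot)=-\frac1m\,d\log F_m .
\end{equation}
\end{lem}

\begin{proof}
The WDVV equations with four indices in $V$, taken at $q=0$, state that $*$ is associative. The equation with the indices $j,l,\tau,\tau$ reads
\[
\eta(\nabla\p_j\p_l\Phi,\nabla\p_\tau^2\Phi)+\eta(\p_j,\p_l)\,\p_\tau^3\Phi
=\eta(\nabla\p_j\p_\tau\Phi,\nabla\p_l\p_\tau\Phi).
\]
Its coefficient of $q^k$ expresses $k^2\eta(\nabla F_k*\p_j+kF_k\p_j,\p_l)$ as a sum of terms bilinear in $F_i$ and $F_{k-i}$ with $0<i<k$.
\end{proof}

If a projector $P$ commutes with an operator $C$, both depending holomorphically on $t$, then
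\begin{equation}\label{eq:trace}
\p_j\tr(CP)=\tr\bigl((\p_jC)P\bigr),
\end{equation}
because $\p_jP$ maps the image of $P$ to its kernel and the kernel to the image.

\begin{prop}\label{prop:ss}
If $\F$ has finite order, then $(V,*)\cong\CC^\ell$ for some $t$.
\end{prop}

\begin{proof}
Let $m$ be the order and $f:=F_m$. Work near a point of $\{f\ne0\}$ at which the number of local factors of the unital algebra $(V,*)$ is maximal. There the projectors onto the local factors are holomorphic. Let $P$ be one of them, and let $\phi(\p_j):=\tr(C_jP)/\tr P$ be its character. By \eqref{eq:trace} the $1$-form $\phi$ is closed. Write $\phi=du$ and put $v:=\nabla u$. From $\eta(v*X,Y)=\phi(X)\phi(Y)$ we get $v*X=\phi(X)v$.

Suppose that $\tr P>1$. Then $\phi(v)=0$, since otherwise $v/\phi(v)$ would be an idempotent generating a one-dimensional local factor with character $\phi$. Thus $\eta(v,v)=0$ identically, and so $\p_vv=\frac12\nabla\eta(v,v)=0$. The integral curves of $v$ are therefore the lines $s\mapsto t+sv(t)$. By \eqref{eq:unit} we have $v(\log f)=-m\phi(\epsilon)=-m$. Hence
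\[
f(t+sv(t))=e^{-ms}f(t)
\]
for small $s$. This is impossible, because $f$ is a polynomial and $f(t)\ne0$.
\end{proof}

\subsection{The classical part splits}

The next proposition concerns $G$ alone. It takes the place of the conditions (iv) and (v).

\begin{prop}\label{prop:split}
Let $G$ be a polynomial of weight $2$ on a weighted space $V$. Assume that $*$ is associative, and that $(V,*)\cong\CC^\ell$ for some $t$. Then there are integers $a_i\ge2$, constants $\kappa_i\in\CC^*$ and a weight-preserving linear isomorphism $V\cong\bigoplus_iV_{a_i}$ under which
\[
\eta=\bigoplus_i\kappa_i\eta_{a_i},\qquad G=\sum_i\kappa_iG_{a_i}.
\]
\end{prop}

The proof takes five steps. Let $U:=(Dt)*=\sum_jd_jt_jC_j$. Homogeneity gives
\begin{equation}\label{eq:U}
\eta(U\p_j,\p_k)=(2-d_j-d_k)\p_j\p_kG,\qquad \p_jU=DC_j+C_j(1-D).
\end{equation}
Suppose that $P_1,\dots,P_\ell$ are holomorphic projectors of rank one which diagonalize all the $C_j$ on an open set, and put $u_i:=\tr(UP_i)$. By \eqref{eq:trace} and \eqref{eq:U} we have $\p_ju_i=\tr(C_jP_i)$, that is,
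\begin{equation}\label{eq:canonical}
U=\sum_iu_iP_i,\qquad C_j=\sum_i(\p_ju_i)P_i .
\end{equation}
Near a semisimple point the $du_i$ are the characters of $*$, so the $u_i$ are local coordinates. Hence the map $\Lambda:V\to\CC^\ell$ given by the coefficients of the characteristic polynomial of $U$ is dominant.

Let $V^s$ be the non-empty Zariski open set where the eigenvalues of $U$ are distinct and non-zero. On $V^s$, \eqref{eq:canonical} holds with the spectral projectors of $U$, which are self-adjoint. Commutativity of $*$ shows that $du_i$ vanishes on the image of $P_k$ for $k\ne i$. Since $du_i(Dt)=u_i\ne0$, we get $\ker du_i=\ker P_i$.

Let $B:=V\times\CC$, where the last coordinate $\lambda$ has weight $1$, and let $\psi_s(t,\lambda):=(e^{sD}t,e^s\lambda)$. Put
\[
\Sigma:=\{\det(\lambda-U)=0\},\qquad B^\circ:=B\setminus\Sigma,\qquad R:=(\lambda-U)^{-1}.
\]
The operator $R$ is self-adjoint and commutes with the $C_j$. Consider on $B^\circ$ the system
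\begin{equation}\label{eq:system}
\p_jY=-DRC_jY,\qquad\p_\lambda Y=DRY
\end{equation}
for a $V$-valued function $Y$. We regard $Y$ as a vector field tangent to the level sets of $\lambda$.

\begin{lem}[Step 1]\label{step1}
The system \eqref{eq:system} is integrable. Its solutions commute with each other and with the flow $\psi_s$, and $\langle Y,Y'\rangle:=\eta(RY,Y')$ is constant for any two solutions.

At a point of $\Sigma$ over $V^s$, where $\lambda=u_i$, the local monodromy is an orthogonal reflection. On the double cover with coordinate $w=(\lambda-u_i)^{1/2}$, a basis of solutions extends to a holomorphic frame of the tangent spaces of the level sets of $\lambda$.
\end{lem}

\begin{proof}
Put $Z:=RY$. By \eqref{eq:U}, the system gives
\[
\p_jZ=RC_j(1-D)Z,\qquad\p_\lambda Z=-R(1-D)Z.
\]
Hence $\p_k\p_jY=-D\bigl(\p_kC_j+RC_jC_k(1-D)\bigr)Z$ is symmetric in $j$ and $k$, and both $\p_\lambda\p_jY$ and $\p_j\p_\lambda Y$ equal $DRC_j(1-D)Z$. This proves integrability. The same formulas show that $\eta(Z,Y')$ is constant, as the adjoint of $D$ is $1-D$. The derivative $\p_YY'=-DR(Y*Y')$ is symmetric in $Y$ and $Y'$, so $[Y,Y']=0$. Also $(\sum_jd_jt_j\p_j+\lambda\p_\lambda)Y=DY$, which is the invariance under $\psi_s$.

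Over $V^s$ the system is $dY=\sum_iDP_iY\,d\log(\lambda-u_i)$. The residue $DP_i$ has rank one and kernel $\ker du_i$. Taking adjoints gives $\tr(DP_i)=\tr((1-D)P_i)$, so its trace is $1/2$. The residue is thus diagonalizable and non-resonant. Consequently there is a basis of solutions $wH_1,H_2,\dots,H_\ell$, where the $H_k$ are holomorphic and linearly independent near the given point, and $du_i(H_k)=0$ along $\Sigma$ exactly for $k\ge2$. This gives the monodromy. Finally, $Y(w)=-du_i(Y)/2w$ is a unit for $Y=wH_1$, and is divisible by $w$ for $Y=H_2,\dots,H_\ell$. The last assertion follows.
\end{proof}

Let $\rho(t)$ be the spectral radius of $U(t)$. The set $\Omega:=\{\operatorname{Re}\lambda>\rho(t)\}\subset B^\circ$ is contractible, and we use it as base point. Let $\h$ be the space of solutions on $\Omega$, with the non-degenerate form $\langle\ ,\ \rangle$, and let $W\subset O(\h)$ be the monodromy group.

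\begin{lem}[Step 2]\label{step2}
The group $W$ is a finite real reflection group without non-zero fixed vectors. The weights $d_j$ are rational.
\end{lem}

\begin{proof}
The part of $B^\circ$ over $V^s$ is Zariski open, so its fundamental group maps onto $\pi_1(B^\circ)$. It is a bundle of punctured lines over $V^s$, with the section $\lambda=\rho(t)+1$ lying in $\Omega$. Hence $W$ is generated by the reflections $r_1,\dots,r_\ell$ attached to a distinguished system of loops in one fibre. Let $\beta_i$ be a root of $r_i$ with $\langle\beta_i,\beta_i\rangle=2$.

At $t=0$ the solutions are $\lambda^Dv$ with $v\in V$. So $W$ contains an element conjugate to $e^{2\pi\ii D}$, which fixes no non-zero vector. Therefore the $\beta_i$ form a basis of $\h$.

Moving the fibre along a loop in $V^s$ changes the distinguished system by the braid traced by the eigenvalues. This is a homotopy in $B^\circ$ with base point in $\Omega$, so the braid fixes $(r_1,\dots,r_\ell)$. These braids form a subgroup of finite index. Indeed, $\Lambda$ is a finite unramified covering over a non-empty Zariski open set of polynomials with distinct non-zero roots, and the fundamental group of that set maps onto the braid group. Thus the Hurwitz orbit of $(r_1,\dots,r_\ell)$ is finite.

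For $i<k$ this orbit contains a tuple beginning with $(r_i,r_k)$. The square of the first Hurwitz move conjugates both entries by $r_ir_k$. So some positive power of $r_ir_k$ commutes with $r_i$ and $r_k$, and sends $\beta_i,\beta_k$ to $\pm\beta_i,\pm\beta_k$. On the plane spanned by these roots, $r_ir_k$ thus has finite order, determinant $1$ and trace $\langle\beta_i,\beta_k\rangle^2-2$. Hence $\langle\beta_i,\beta_k\rangle$ is real. Proposition~\ref{prop:michel}, applied to the real span of the $\beta_i$, shows that $W$ is finite. In particular $e^{2\pi\ii D}$ has finite order.
\end{proof}

By the Riemann existence theorem, the connected Galois covering of $B^\circ$ with group $W$ extends to a finite morphism $\widetilde B\to B=\widetilde B/W$, where $\widetilde B$ is a normal affine variety. The elements of $\h$ are single-valued vector fields on the part of $\widetilde B$ over $B^\circ$. Put
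\[
T:=\{\lambda=1\}\subset\widetilde B,\qquad V^\circ:=\{t\in V\mid(t,1)\in B^\circ\}.
\]
Then $T/W=V$.

\begin{lem}[Step 3]\label{step3}
The variety $T$ is a connected commutative linear algebraic group, and $\h$ is its space of invariant vector fields.
\end{lem}

\begin{proof}
The flow $\psi_s$ is periodic, since the weights are rational. Its lift to $\widetilde B$ is periodic too and defines an algebraic $\CC^*$-action. So $\A:=\CC[\widetilde B]$ is graded. Its graded pieces are finite-dimensional, since $\A$ is a finite module over $\CC[t,\lambda]$.

Let $S\subset\widetilde B$ be the preimage of the part of $\Sigma$ over $V\setminus V^s$. It has codimension at least two, because $\Sigma\to V$ is finite. By Lemma~\ref{step1}, $\widetilde B\setminus S$ is smooth and every $Y\in\h$ is holomorphic on it.

Let $h\in\A$ be homogeneous. By normality $Y(h)$ extends holomorphically to $\widetilde B$, and it has the same weight as $h$. For each homogeneous $h'\in\A$, the coefficients of the characteristic polynomial of $h'Y(h)$ over $B$ are homogeneous entire functions, hence polynomials. Since the trace form is non-degenerate, $Y(h)$ is a rational function. It is also integral over $\CC[t,\lambda]$, so it lies in $\A$.

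Thus $\h$ acts on $\A$ by commuting derivations which kill $\lambda$ and preserve each graded piece. Their exponentials lie in the linear algebraic group of graded automorphisms of $\A$. The Zariski closure $\G$ of $\exp\h$ is connected and commutative, and acts on $T$.

The $\CC^*$-action makes $\lambda$ a locally trivial fibration over $\CC^*$, both on $\widetilde B$ and on $B^\circ$. So $T$ is normal, and $S\cap T$ has codimension at least two in $T$. Also, the image of $\pi_1(V^\circ)$ in $W$ is a normal subgroup. It contains a conjugate of each $r_i$, as one sees by rescaling $u_i$ to $1$. Hence it is $W$, and $T$ is irreducible.

On the connected manifold $T\setminus S$ the fields of $\h$ span every tangent space. So $T\setminus S$ lies in a single $\G$-orbit $O$, which is Zariski open. As $\G$ is commutative, $O$ is a quotient group of $\G$, and is therefore affine. Its complement in the normal affine variety $T$ has codimension at least two. Hence $\CC[O]=\CC[T]$ and $O=T$.
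\end{proof}

It follows that $T\cong(\CC^*)^p\times\CC^{\ell-p}$ for some $p$. Thus $T=\h/L$, where $L$ is generated by $p$ vectors that are linearly independent over $\CC$. Let $\pi:\h\to T\to V$ be the composite map. The lifts to $\h$ of the automorphisms of $T$ given by $W$ form a group $\Gamma$, and $\pi$ is the quotient by $\Gamma$. These lifts permute the constant vector fields according to the monodromy. So $\Gamma$ is a group of affine transformations with translation subgroup $L$ and linear part $W$. Over $V^\circ$ we have
\begin{equation}\label{eq:metric}
\pi^*\eta\bigl((1-U)^{-1}\cdot\,,\cdot\bigr)=\langle\ ,\ \rangle .
\end{equation}

The group $\pi_1(V^\circ)$ maps onto $\Gamma$, and is generated by meridians around generic points of $V\setminus V^\circ$. By Lemma~\ref{step1}, the image of a meridian fixes a hypersurface pointwise. Hence $\Gamma$ is generated by affine reflections. Write $\h=\bigoplus_i\h_i$ and $W=\prod_iW_i$ for the orthogonal decomposition into irreducible reflection groups. Each reflection of $\Gamma$ acts on only one summand, so $\Gamma=\prod_i\Gamma_i$ and $L=\bigoplus_iL_i$.

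For a polynomial $\varphi\ne0$ on $V$, let $\deg\varphi$ be the largest weight of its monomials.

\begin{lem}[Step 4]\label{step4}
After a change of origin in $\h$, we have $\Gamma=W\ltimes2\pi\ii\,Q^\vee$, where $Q^\vee$ is the coroot lattice of a reduced root system with Weyl group $W$. There is an integral coweight $\omega$, with non-zero component in each $\h_i$, such that
\begin{equation}\label{eq:shift}
\pi(x+2\pi\ii\,\omega)=e^{2\pi\ii D}\pi(x).
\end{equation}
If $\varphi\neq0$ is a polynomial on $V$, then $\varphi\circ\pi$ is a finite sum $\sum_\gamma c_\gamma e^\gamma$ over the weight lattice, and
\begin{equation}\label{eq:deg}
\deg\varphi=\max\{\gamma(\omega)\mid c_\gamma\ne0\}.
\end{equation}
\end{lem}

\begin{proof}
Take a small ball $K\subset V^s$ and $s_0\in\RR$ such that $K\times\{|\lambda|<e^{-s_0}\}\subset B^\circ$. For $t\in K$ and $\operatorname{Re}s>s_0$, the point $e^{sD}t$ lies in $V^\circ$. Choose a holomorphic lift $x(s,t)\in\h$ of it.

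The solutions $Y$ and the form $\eta(R\,\cdot\,,\cdot)$ are invariant under $\psi_s$, and $(e^{sD}t,1)=\psi_s(t,e^{-s})$. So, with $\lambda=e^{-s}$, \eqref{eq:metric} gives
\[
d\langle Y,x\rangle=\eta(RY,dt)-\eta(RY,Dt)\frac{d\lambda}\lambda\qquad(Y\in\h).
\]
On the right, $R$ and a suitable branch of $Y$ are evaluated at $(t,\lambda)$, and they are holomorphic at $\lambda=0$. A closed logarithmic form has constant residue. Hence
\begin{equation}\label{eq:asymp}
x(s,t)=s\omega+\xi(e^{-s},t),
\end{equation}
where $\omega\in\h$ is constant and $\xi$ is holomorphic at $\lambda=0$. Moreover $\xi(0,\cdot)$ is a local biholomorphism, since the vectors $RY$ span $V$.

By \eqref{eq:asymp}, the identity \eqref{eq:shift} holds on an open set, hence everywhere. So the translation by $2\pi\ii\,\omega$ normalizes the deck group $\Gamma$. Taking commutators, we obtain
\begin{equation}\label{eq:comm}
2\pi\ii\,(\omega-g\omega)\in L\qquad(g\in W).
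\end{equation}

Suppose that the component $\omega_i\in\h_i$ vanishes. The quotient $\h_i/L_i$ is a product of copies of $\CC$ and $\CC^*$, and $W_i$ is finite. So there is a non-constant $\Gamma_i$-invariant holomorphic function on $\h_i$, and it descends to an entire function $\varphi$ on $V$. Let $k$ be a common denominator of the $d_j$. By \eqref{eq:asymp}, the entire function $z\mapsto\varphi(z^{kD}t)$ is bounded for each $t\in K$. Thus $\varphi(t)=\varphi(0)$ on $K$, a contradiction.

Therefore $\omega_i\ne0$, and $L_i\neq0$ by \eqref{eq:comm}. By irreducibility $L_i$ spans $\h_i$. Hence $T$ is a torus, and $L\otimes\RR$ is a real form of $\h$. The finite group $\Gamma/L$ has a fixed point in $\h/(L\otimes\RR)$. So $\Gamma$ preserves a translate of $L\otimes\RR$, on which it is a discrete cocompact reflection group. Such a group is the affine Weyl group of a reduced root system \cite[Ch.~VI, \S2, no.~5]{b}. For a simple root $\alpha$, \eqref{eq:comm} now gives $\alpha(\omega)\alpha^\vee\in Q^\vee$, so that $\alpha(\omega)\in\ZZ$.

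The ring $\CC[T]$ is spanned by the $e^\gamma$. Let $\delta$ be the maximum in \eqref{eq:deg}. By \eqref{eq:asymp},
\[
\lim_{s\to+\infty}e^{-\delta s}\varphi(e^{sD}t)=\sum_{\gamma(\omega)=\delta}c_\gamma e^{\gamma(\xi(0,t))}\qquad(t\in K).
\]
The right side is not identically zero, because $\xi(0,\cdot)$ has open image. Hence $\deg\varphi=\delta$.
\end{proof}

Choose simple roots for which $\omega$ is dominant, and let $\varpi_1,\dots,\varpi_\ell$ be the fundamental weights. Put $y_j:=\sum_{\gamma\in W\varpi_j}e^\gamma$ and $\delta_j:=\varpi_j(\omega)>0$. By \cite[Ch.~VI, \S3, no.~4]{b},
\[
\CC[V]=\CC[T]^W=\CC[y_1,\dots,y_\ell].
\]
More precisely, the orbit sum of a dominant weight $\gamma$ is a linear combination of monomials $\prod_jy_j^{k_j}$ with $\sum_jk_j\varpi_j\le\gamma$ in the dominance order.

\begin{lem}[Step 5]\label{step5}
Each $y_j$ is homogeneous of weight $\delta_j$. The $i$-th component of the root system has type $A_{a_i-1}$ for some $a_i\ge2$, and its numbers $\delta_j$ are $1/a_i,2/a_i,\dots,(a_i-1)/a_i$, read from one end of the Dynkin diagram.
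\end{lem}

\begin{proof}
By \eqref{eq:deg}, each coordinate $t_k$ is a combination of orbit sums of dominant weights $\gamma$ with $\gamma(\omega)\le d_k<1$. So it is a polynomial in those $y_j$ for which $\delta_j<1$. As $t_1,\dots,t_\ell$ are algebraically independent, $\delta_j<1$ for every $j$.

Consider one component, of rank $l$. Write $\omega_i=\sum_kc_k\varpi_k^\vee$ with integers $c_k\ge0$, not all zero. The numbers $\varpi_j(\varpi_k^\vee)$ are the entries of the inverse Cartan matrix, and are positive. By the tables of \cite{b}, its diagonal entries are at least $1$ outside type $A$. In type $A_l$ they equal $k(l+1-k)/(l+1)$, which is less than $1$ only for $k=1,l$. So the type is $A_l$, and only $c_1$ and $c_l$ can be non-zero. If $l=1$, then $\delta_1=c_1/2<1$ gives $c_1=1$. If $l\ge2$, the inequalities $\delta_1,\delta_l<1$ read $lc_1+c_l\le l$ and $c_1+lc_l\le l$, and give $c_1+c_l=1$. After reversing the diagram if necessary, $\omega_i=\varpi_l^\vee$ and $\delta_j=j/(l+1)$.

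Since $\omega$ is integral, $\gamma(\omega)\equiv\delta_j$ modulo $\ZZ$ for all $\gamma\in W\varpi_j$. By \eqref{eq:shift} and \eqref{eq:deg}, every monomial in $t$ occurring in $y_j$ has weight in $(\delta_j+\ZZ)\cap[0,\delta_j]=\{\delta_j\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:split}]
On $\h_i$, the form $\langle\ ,\ \rangle$ is a non-zero multiple $\sigma_i$ of the standard form of type $A_{a_i-1}$. By \eqref{eq:metric}, its dual form takes on $(dy_j,dy_k)$ the value
\begin{equation}\label{eq:pencil}
\eta(\nabla y_j,\nabla y_k)-\eta(U\nabla y_j,\nabla y_k).
\end{equation}
Computed on $\h$, this value is zero if $j$ and $k$ belong to different components. If both belong to the $i$-th component, it is $\sigma_i^{-1}$ times a polynomial in the $y$'s of that component which depends only on $a_i$, $j$ and $k$.

The two terms of \eqref{eq:pencil} are homogeneous of the different weights $\delta_j+\delta_k-1$ and $\delta_j+\delta_k$, so each of them is determined separately. Therefore, in the coordinates $y$, the triple $(V,\eta,U)$ is a product of triples $(\CC^{a_i-1},\sigma_i\eta^{(a_i)},U^{(a_i)})$, where $\eta^{(a)}$ and $U^{(a)}$ depend only on $a$.

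By Propositions~\ref{prop:gw} and~\ref{prop:ss}, this conclusion applies to $(V_a,\eta_a,G_a)$ itself. Its weights show that it has a single factor, of type $A_{a-1}$. So the model $(\CC^{a-1},\eta^{(a)},U^{(a)})$ is isomorphic to the triple of $G_a$, up to a constant factor in the metric.

We obtain a weight-preserving polynomial isomorphism $V\to\bigoplus_iV_{a_i}$ which carries $\eta$ to $\bigoplus_i\kappa_i\eta_{a_i}$ for some $\kappa_i\in\CC^*$, and $U$ to the direct sum of the operators $U$ of the $G_{a_i}$. It is an isometry between constant metrics and fixes the origin, so it is linear. By \eqref{eq:U}, $G$ and $\sum_i\kappa_iG_{a_i}$ have the same Hessian. Both have weight $2$, so they are equal.
\end{proof}

\subsection{The quantum part can be reconstructed}

\begin{lem}\label{lem:leading}
Let $\F$ be admissible of finite order $m$, with $\eta$ and $F_0$ as in Proposition~\ref{prop:split}. Then $n_i:=m\kappa_i$ is a positive integer, and $F_m=c\prod_if_{a_i}^{n_i}$ for some $c\in\CC^*$.
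\end{lem}

\begin{proof}
The product $*$ is the direct product of the products on the $V_{a_i}$, so its unit is the sum of their units. Applying \eqref{eq:unit} to $\F$ and to each factor gives
\[
d\log F_m=\sum_im\kappa_i\,d\log f_{a_i}.
\]
The $f_{a_i}$ are irreducible polynomials in disjoint sets of variables. Taking residues shows that $m\kappa_i$ is the multiplicity of $f_{a_i}$ in $F_m$. It is positive because $\kappa_i\ne0$.
\end{proof}

\begin{lem}\label{lem:unique}
Two admissible potentials of finite order $m$ on the same weighted space coincide if they have the same $F_0$ and the same $F_m$.
\end{lem}

\begin{proof}
They have the same $\chi$, since $F_m$ has weight $2-m\chi$. Suppose that they first differ in the coefficient of $q^k$, where $k>m$, and let $h\ne0$ be the difference. By Lemma~\ref{lem:wdvv}, $-k^{-1}\nabla\log h$ is a unit for $*$. Hence $k^{-1}d\log h=m^{-1}d\log F_m$. Evaluating on $Dt$ gives $2/k-\chi=2/m-\chi$, a contradiction.
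\end{proof}

\begin{proof}[Proof of Theorem~\ref{first}]
By Lemma~\ref{lem:leading}, the coefficient of $q$ in $\F_{A^N}$ is a non-zero multiple of the product of the $f_a$ over all orbifold points. So $\F_{A,N}^{[m]}$ has order $m$, and its coefficient of $q^m$ is a non-zero multiple of $\prod_if_{a_i}^{n_i}$.

Now let $\F$ be admissible of order $m$. Propositions~\ref{prop:ss} and~\ref{prop:split} and Lemma~\ref{lem:leading} provide $A$ and $N$. By \eqref{eq:fold}, $\F$ and $\F_{A,N}^{[m]}$ have the same $\eta$ and $F_0$. After $q$ is multiplied by a constant, they also have the same $F_m$. They coincide by Lemma~\ref{lem:unique}.

Finally, the irreducible factors of $F_m$ have weights $1-1/a_i$ and multiplicities $n_i$. This proves the uniqueness of the pairs $(a_i,n_i)$.
\end{proof}

\section{Characterizing the Gromov--Witten Theory of Orbifold Projective Lines}

\subsection{Conditions (iv), (v) and (vi)}

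We return to the conditions listed in the Introduction.

\begin{thm}\label{second}
Fix a multiplet $A$. Up to equivalence, the solutions of the WDVV equations which satisfy {\rm(i)--(iii)} and have finite order are the $\F_{A,N}^{[m]}$ with
\begin{equation}\label{eq:dioph}
\sum_{i=1}^r(n_i-1)\Bigl(1-\frac1{a_i}\Bigr)=-(m-1)\chi_A .
\end{equation}
All of them satisfy {\rm(iv)} and {\rm(v)} in suitable flat coordinates. Moreover:
\begin{enumerate}
\item[(a)] If $F_1\ne0$, or if $\chi_A>0$, the solution is equivalent to $\F_A$.
\item[(b)] If $\chi_A=0$, the solutions are the rescalings of $\F_A$.
\item[(c)] If $\chi_A<0$, there are infinitely many inequivalent solutions which are not rescalings of $\F_A$.
\end{enumerate}
\end{thm}

\begin{proof}
A solution is admissible, so it is equivalent to some $\F_{A',N}^{[m]}$. The weights give $A'=A$. By \eqref{eq:fold}, the equality $\chi=\chi_A$ is \eqref{eq:dioph}. Conversely, replace $\p/\p t_{i,j}$ by $(m/n_i)^{j/a_i}\p/\p t_{i,j}$ in $\F_{A,N}^{[m]}$. The metric and the cubic part of $F_0$ then become those of $\F_A$, so (ii), (iv) and (v) hold.

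The left side of \eqref{eq:dioph} is non-negative, and vanishes only when all $n_i=1$. This gives (a) and (b). If $\chi_A<0$, both sides have positive rational coefficients, and (c) follows.
\end{proof}

\begin{rem}
For $A=(4,4,4)$, a solution of \eqref{eq:dioph} is $N=(2,1,1)$, $m=4$. Thus a rescaled folding of the line with four points of order $4$ satisfies all of (i)--(v) for the line with three such points.
\end{rem}

\subsection{Genus one}

Let $c^\mu_{\alpha\beta}$ be the structure constants of $\circ$ in the coordinates $(t_0,t,\tau)$. Further lower indices denote derivatives, and an index $z$ denotes contraction with a constant vector $z$. Repeated Greek indices are summed. Getzler's relation \cite{g}, in the form given in \cite[Section 6]{dz2}, is the following equation for a function $H$, required for all $z$:
\begin{multline}\label{eq:getzler}
3c^\mu_{zz}c^\nu_{zz}\p_\mu\p_\nu H-4c^\mu_{zz}c^\nu_{z\mu}\p_z\p_\nu H
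-c^\mu_{zz}c^\nu_{zz\mu}\p_\nu H+2c^\mu_{zzz}c^\nu_{z\mu}\p_\nu H\\
+\frac16c^\mu_{zzz}c^\nu_{z\mu\nu}+\frac1{24}c^\mu_{zzzz}c^\nu_{\mu\nu}
-\frac14c^\mu_{zz\nu}c^\nu_{zz\mu}=0 .
\end{multline}
A \emph{genus one potential} for $\F$ is a solution of the form $H=b\tau+\sum_{k\ge1}H_k(t)q^k$, with $b\in\CC$ and $H_k\in\CC[[t]]$.

\begin{thm}\label{third}
An admissible potential of finite order $m$ has a genus one potential if and only if it is equivalent to $\F_A^{[m]}$ for some $A$.
\end{thm}

\begin{proof}
The genus one Gromov--Witten potential of $\PP^1_A$ satisfies \eqref{eq:getzler}. It has the required form by the string, divisor and dimension axioms. The equation involves only the product and the flat structure, so $H(t,m\tau)$ is a genus one potential for $\F_A^{[m]}$.

Conversely, by Theorem~\ref{first} we may assume that $\F=\F_{A,N}^{[m]}$. Let $H$ be a genus one potential. Put $f:=F_m$ and $v:=\nabla f+mf\p_0$.

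First take $z=\p_\tau$. With $k\ge2$ lower indices $\tau$, we have $c^\mu_{\tau\cdots\tau}=m^kv^\mu q^m+O(q^{m+1})$. Also $c^\mu_{\alpha\beta\tau}=O(q^m)$ and $\p_\mu\p_\nu H=O(q)$. So only the fourth and the sixth term of \eqref{eq:getzler} contribute to the coefficient of $q^m$. At $q=0$ we have $\p_\tau\circ v=mf\p_\tau$, and Lemma~\ref{lem:wdvv} gives
\[
\tr(v\circ)=-\ell mf+(\ell+2)mf=2mf.
\]
Thus $2m^4bf+m^5f/12=0$, that is, $b=-m/24$.

Next take $z\in V_{a_i}$ and $q=0$. Then $dH=b\,d\tau$, and the $c^\tau_{\alpha\beta}$ are the constant entries of the metric. So the first three terms vanish, and the fourth equals
\[
2b\,\p_z^4F_0=-\frac{n_i}{12}\,\p_z^4G_{a_i}.
\]
The last three terms involve only the product $*$ on $V_{a_i}$, which depends on $a_i$ alone. Subtracting the same equation for the line with one orbifold point of order $a_i$, we get $(n_i-1)\p_z^4G_{a_i}=0$ for all $z\in V_{a_i}$.

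If all fourth derivatives of $G_{a_i}$ vanished, its product would be constant. It would then be nilpotent for reasons of weight, contrary to Proposition~\ref{prop:ss}. Hence $n_i=1$ for all $i$.
\end{proof}

\begin{rem}
For the potentials of Dubrovin--Zhang, this agrees with Strachan's computation \cite{st2}, in which the solution of Getzler's equation has logarithmic singularities in the non-simply-laced cases.
\end{rem}

\end{document}
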